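# Sharp threshold for the correspondence between quasinormal modes and grey-body factors of Schwarzschild–Tangherlini black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the correspondence between quasinormal modes and grey-body factors of $D$-dimensional Schwarzschild–Tangherlini black holes becomes exact. For scalar, vector, and tensor gravitational perturbations with multipole number $l$, the error of the eikonal correspondence tends to zero uniformly in frequency as $D+l\to\infty$ if and only if $l/D^{3/2}\to\infty$. No correction of fixed order removes this restriction. For $l\ll D^{3/2}$ the eikonal error tends to its maximal value $1$, even for the vector and tensor types, whose potentials have a single barrier. In this regime we prove a different correspondence, which gives the grey-body factor from one quasinormal frequency and the Hawking temperature. It also holds for the scalar modes with multiple barriers. For $l\sim D^{3/2}$ we find a crossover profile common to all three types.

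## 1 Introduction

A perturbed black hole rings at discrete complex frequencies, its quasinormal modes. It also transmits a fraction of any incident wave, its grey-body factor. In more than four dimensions, the basic setting for both quantities is the Schwarzschild–Tangherlini black hole [1], whose gravitational perturbations split into scalar, vector, and tensor types [2].

Konoplya and Zhidenko used the WKB method to express the grey-body factor through the two dominant quasinormal frequencies [3]; see [4] for a review. Han and Gwak tested this correspondence numerically for $D\le8$ and $l\le4$ [5]. It failed for the $l=2$ scalar type in $D=7,8$, which they attributed to multiple potential barriers. Since the vector and tensor potentials have a single barrier, they expected it to remain valid for these types in higher dimensions. They later found charged black holes for which it works reasonably well despite a double peak [6]. Its range of validity in $D$ and $l$ has thus remained undetermined.

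Relevant results also come from the large-$D$ expansion. For $l=O(D)$, Emparan and Tanabe found quasinormal modes governed by Airy zeros, and noted that the parabolic WKB approximation gives the wrong damping rate for them [7]. Emparan, Suzuki, and Tanabe derived these modes by matched asymptotics and found additional low-frequency vector and scalar modes [8]. The absorption of a test scalar at large $D$ is governed by the two-dimensional string black hole [9]. The Airy spectrum and the hyperbolic-function profile used below originate in these works.

In this work, we treat $D$ and $l$ as independent parameters and prove that the correspondence has a sharp threshold at $l\sim D^{3/2}$. The new results are this threshold, the impossibility of a finite-order repair, and a replacement for the correspondence below the threshold. All three are proved for every perturbation type.

Section 2 puts the perturbation equations into a common form, and Section 3 states the results. Section 4 develops the estimates. Sections 5, 6, and 7 treat the three regimes, and Section 8 summarizes.

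We set the horizon radius to $1$ and use the time dependence $e^{-i\omega t}$.

## 2 Gravitational perturbations of Schwarzschild–Tangherlini black hole

Let $n=D-3\ge2$, $\mu=n+1$, $y=r^{-n}$, and $f=1-y$. The metric is $-f\,dt^2+f^{-1}dr^2+r^2d\Omega_\mu^2$, and the Hawking temperature is $T_H=n/4\pi$. The perturbations obey
$$\partial_{r_*}^2\Psi+(\omega^2-V)\Psi=0,\qquad dr_*=dr/f .$$
With $l\ge2$ and $\nu=l+n/2$, the potentials are [2]
$$V_T=\frac f{r^2}\Big[\nu^2-\frac14+\frac{\mu^2y}4\Big],\qquad V_V=\frac f{r^2}\Big[\nu^2-\frac14-\frac{3\mu^2y}4\Big],\qquad V_S=\frac{fW}{16r^2H^2}.$$
Here $H=m+cy$, $m=(l-1)(l+n+1)$, $c=\mu(\mu+1)/2$, and
$$\begin{aligned}W={}&4\mu^2c^2y^3+\big[8(2\mu^2-3\mu+4)cm+4(\mu-2)(\mu-4)c^2\big]y^2\\&-12\mu\big[(\mu-4)m+2(\mu-2)c\big]my+16m^3+4\mu(\mu+2)m^2 .\end{aligned}$$
Where they are positive, $V_T$ and $V_V$ are log-concave in $y$. Each therefore has exactly one positive peak for all $D$ and $l$.

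To simplify $V_S$, put $h=cy/H$, so that $m/H=1-h$ and $mh=cy(1-h)$. Collecting powers of $h$ gives
$$\frac W{16H^2}=\nu^2-\frac14+\frac{\mu^2y}4-2n\big[n(1-h)+1\big]q,\qquad q=h+y-hy .$$
Note that $(1-h)f=1-q$. Now set
$$z=\ln(r^n-1),\qquad \Psi=r^{1/2}u,\qquad w=\omega/n,\qquad a=\nu/n,\qquad \epsilon=2/n .$$
Then $y=(1+e^z)^{-1}$ and $q=(1+e^{z-b})^{-1}$, where $e^b=1+c/m\le n+1$. With a prime denoting $d/dz$, the wave equation becomes exactly
$$u''+Qu=0,\qquad Q=w^2r^2-\frac{r^2V}{n^2}+\frac{fy}{2n}-\frac{f^2}{4n^2}=Q_0-Y,\qquad Q_0=w^2r^2-a^2f, \tag{2.1}$$
where
$$Y_T=\frac{fy}4,\qquad Y_V=\Big[\frac14-\Big(1+\frac1n\Big)^2\Big]fy,\qquad Y_S=\frac{fy}4-2q(1-q)-\epsilon fq. \tag{2.2}$$
The term $-2q(1-q)$ is a reflectionless Pöschl–Teller well centered at $z=b$.

We use the following consequences of (2.2).

- For $|\mathrm{Im}\,z|\le1$, $Y$ is bounded, and $\int_{\mathbb R}|Y|\,dz\lesssim1$.
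- For $\mathrm{Re}\,z\ge b+1$, $|Y|+|Y'|\lesssim e^{b-\mathrm{Re}\,z}$.
- If $a\to\infty$, then $b\to0$ and $|Y|+|Y'|\lesssim|fy|$ for $|\mathrm{Im}\,z|\le1$.

The photon sphere lies at $z_0=\ln(n/2)$. There $y_0=2/(n+2)$, $f_0=1-y_0$, and $1<r_0^2\le2$. Define
$$\Omega_c=\frac{\nu\sqrt{f_0}}{r_0},\qquad \lambda=\frac{\sqrt{nf_0}}{r_0},\qquad E=\frac{r_0^2(\omega^2-\Omega_c^2)}{n^2},\qquad g=a^2y_0=\frac{2\nu^2}{n^2(n+2)} .$$
Here $\lambda$ is the Lyapunov exponent of the photon sphere [10]. Let $\xi=n\ln(r/r_0)$, so that $\xi'=f$. Then
$$Q_0=Ee^{\epsilon\xi}+g\Phi(\xi),\qquad \Phi=\frac{e^{\epsilon\xi}-1}\epsilon+e^{-\xi}-1, \tag{2.3}$$
$$\partial_\xi Q_0=Ae^{\epsilon\xi}-ge^{-\xi}=\epsilon Q_0+(1+\epsilon)g(1-e^{-\xi}),\qquad A=g+\epsilon E=\epsilon w^2r_0^2 . \tag{2.4}$$
Equation (2.3) identifies $g$ as the semiclassical parameter of the barrier. It tends to $\infty$, or to $0$, exactly when $l/D^{3/2}$ does. Also $\epsilon\lesssim g$, because $a>1/2$.

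## 3 Correspondence between quasinormal modes and grey-body factors

A quasinormal mode is ingoing at the horizon and outgoing at infinity. The grey-body factor $\Gamma(\Omega)$ is the transmission probability at real frequency $\Omega>0$. The correspondence of [3] has the form
$$\Gamma\approx\frac1{1+e^{P(\Omega)}}, \tag{3.1}$$
where $P$ is cubic in $\Omega^2$ with coefficients built from two frequencies $\omega_0$ and $\omega_1$. Its leading part is
$$\Gamma_{\rm eik}=\Big[1+\exp\frac{\pi\big(\Omega^2-(\mathrm{Re}\,\omega_0)^2\big)}{2\,\mathrm{Re}\,\omega_0\,\mathrm{Im}\,\omega_0}\Big]^{-1}.$$
Below the threshold we replace it by
$$\Gamma_{\rm new}=\frac{\sinh(\Omega/2T_H)\,\sinh(K/2T_H)}{\cosh^2\big((\Omega+K)/4T_H\big)},\qquad K=\sqrt{\max\{\Omega^2-(\mathrm{Re}\,\omega_0)^2,\,0\}} . \tag{3.2}$$

We label the quasinormal frequencies $\omega_0,\omega_1,\dots$ with positive real part by their distance from $\Omega_c$. This selects the photon-sphere family and leaves aside the low-frequency modes of [8]. Let $-\alpha_0>-\alpha_1>\cdots$ be the zeros of the Airy function, and let $\|\cdot\|$ be the supremum over $\Omega>0$.

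**Theorem 1.** *Take any perturbation type and any sequence of pairs $(D,l)$ with $D\ge5$, $l\ge2$, and $D+l\to\infty$.*

*(i) If $l/D^{3/2}\to\infty$, then for each fixed $j$,*
$$\omega_j=\Omega_c-i(j+\tfrac12)\lambda+o(\lambda),\qquad \|\Gamma-\Gamma_{\rm eik}\|\to0 .$$

*(ii) If $l/D^{3/2}\to0$, then for each fixed $j$,*
$$\omega_j=\Omega_c+\big(e^{-2\pi i/3}\alpha_j+o(1)\big)(\nu/2)^{1/3},\qquad \|\Gamma-\Gamma_{\rm eik}\|\to1,\qquad \|\Gamma-\Gamma_{\rm new}\|\to0 .$$

*(iii) If $g\to g_\infty\in(0,\infty)$, then $\|\Gamma-G(E)\|\to0$, where $G$ is the transmission probability of*
$$\partial_\tau^2v+\big[E+g_\infty(\tau+e^{-\tau}-1)\big]v=0 . \tag{3.3}$$
*Moreover, $-\ln G(E)\asymp|E|^{3/2}$ as $E\to-\infty$.*

**Theorem 2.** *Along any such sequence, the following are equivalent.*

*(a) $l/D^{3/2}\to\infty$.*

*(b) $\|\Gamma-\Gamma_{\rm eik}\|\to0$.*

*(c) There are real rational functions $P(\Omega)$ of bounded degree such that $\|\Gamma-(1+e^P)^{-1}\|\to0$.*

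The coefficients in (c) are arbitrary. The failure therefore persists whichever modes are used and however they are labeled.

To prove a uniform statement, it suffices to prove it along an arbitrary sequence of frequencies. We pass freely to subsequences on which all parameters have finite or infinite limits. Constants, including those in $\lesssim$ and $\asymp$, do not depend on the member of the sequence.

## 4 Calculation of logarithmic derivatives

Let $u_+$ be the outgoing solution at infinity and $u_-$ the ingoing solution at the horizon, both continued analytically to $\mathrm{Re}\,\omega>0$. Put $M_\pm=\pm u_\pm'/u_\pm$. Quasinormal modes occur when $u_+$ and $u_-$ are proportional.

### 4.1 Real frequencies

For real frequency, the fluxes $\pm\mathrm{Im}(\bar u_\pm u_\pm')$ are positive constants, so $M_\pm$ lie in the upper half-plane $\mathbb H$. The Wronskian formula for the transmission probability reads, at any real $z$,
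$$\Gamma=\frac{4\,\mathrm{Im}M_+\,\mathrm{Im}M_-}{|M_++M_-|^2}=\mathrm{sech}^2\Big(\tfrac12\,d(M_+,-\bar M_-)\Big), \tag{4.1}$$
where $d$ is the hyperbolic distance. In particular, $\Gamma\le4\,\mathrm{Im}M_+/\mathrm{Im}M_-$.

Both $M_+$ and $-\bar M_-$ solve $M'+M^2+Q=0$. This flow acts by real Möbius maps, which are isometries of $\mathbb H$. Hence, for a solution $M$ and any curve $N(z)$ in $\mathbb H$,
$$\big|\partial_z\,d(M,N)\big|\le\frac{|N'+N^2+Q|}{\mathrm{Im}\,N}. \tag{4.2}$$
Related Riccati error estimates are developed in [11].

Inside a barrier we use $(|u|^2)''\ge-2Q|u|^2$. If $Q\le-\kappa^2/2$ on $[x_1,x_2]$ and $\mathrm{Re}\,M_+(x_2)\le0$, it gives
$$\mathrm{Re}\,M_+(x_1)\le0,\qquad \mathrm{Im}\,M_+(x_1)\le\frac{\mathrm{Im}\,M_+(x_2)}{\cosh\kappa(x_2-x_1)} . \tag{4.3}$$

**Lemma 1.** *For all $D$, $l$, and $E>0$, one has $1-\Gamma\lesssim E^{-1}+gE^{-2}$.*

*Proof.* Take $N=i\sqrt{Q_0}-Q_0'/(4Q_0)$. Its hyperbolic distance from $M_+$ tends to zero at $+\infty$, and that from $-\bar M_-$ tends to zero at $-\infty$. By (4.2),
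$$d(M_+,-\bar M_-)\lesssim\int\Big(\frac{|Y|}{Q_0^{1/2}}+\frac{|Q_0''|}{Q_0^{3/2}}+\frac{Q_0'^2}{Q_0^{5/2}}\Big)dz .$$
Since $Q_0\ge Ee^{\epsilon\xi}\ge E/2$, the first term contributes $O(E^{-1/2})$. In the others, use $dz=d\xi/f$, Eq. (2.4), and $2st\le s^2+t^2$. They are bounded by a constant times
$$\int_{\ln y_0}^\infty\Big(\frac{\epsilon^2+y^2}{Q_0^{1/2}}+\frac{ge^{-\xi}}{Q_0^{3/2}}+\frac{g^2(1-e^{-\xi})^2}{Q_0^{5/2}}\Big)d\xi .$$
The first term here is again $O(E^{-1/2})$. For the last two, $\Phi\ge\xi+e^{-\xi}-1$ shows that $Q_0$ is at least a constant times $E+ge^{-\xi}$, $E+g\xi^2$, and $E+g\xi$ on $\xi\le-1$, $|\xi|\le1$, and $\xi\ge1$, respectively. These ranges contribute $O(E^{-1/2})$, $O(\sqrt g/E)$, and $O(E^{-1/2})$. Finally, $1-\Gamma\le d^2/4$. ∎

### 4.2 Complex strips

Call a horizontal half-strip in the $z$-plane *admissible* for $u_\pm$ if $\mathrm{Im}\,Q\ge0$ and $\mathrm{Im}\,M_\pm>0$ on it. Along horizontal lines,
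$$\partial_x\,\mathrm{Im}(\bar uu')=-\mathrm{Im}\,Q\,|u|^2,\qquad x=\mathrm{Re}\,z. \tag{4.4}$$
Thus, as in the Weyl theory of complex potentials [12], $\mathrm{Im}\,Q\ge0$ implies admissibility once $\mathrm{Im}\,M_\pm>0$ at the outer end of the strip.

On the right, this end condition follows from $M_+\sim iwr$, because $\arg w$ and $\mathrm{Im}\,z/n$ will always be small. On the left, it follows from $M_-\to iw$ when $w$ is real.

For complex $w$ we will have $\mathrm{Re}\,w\asymp|w|\asymp a$, and we end left strips at $\mathrm{Re}\,z=\ln\delta$ for a small fixed $\delta$. To check the end condition there, write $M_-=iw+\psi$ with $\psi=\sum_{j\ge1}\psi_je^{jz}$. Then
$$\psi'-2iw\psi=\psi^2+Q-w^2 . \tag{4.5}$$
In the algebra norm $\sum|\psi_j|\delta^j$, the series $Q-w^2$ has size $O(\delta a^2)$. Also $|j-2iw|\ge2\,\mathrm{Re}\,w$. For small $\delta$, Eq. (4.5) is therefore a contraction on the ball of radius $\mathrm{Re}\,w/2$. This gives $\mathrm{Im}\,M_->0$ for $\mathrm{Re}\,z\le\ln\delta$, together with continuous dependence on $w$ and $Q$.

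**Lemma 2.** *If a disc of radius $\rho$ about $z$ lies in an admissible strip, then $|M_\pm(z)-i\sqrt{Q(z)}|\le2/\rho$, where $\arg Q\in[0,\pi]$.*

*Proof.* Put $M=M_\pm$ and $p=i\sqrt Q$. The Riccati equation and the Schwarz–Pick lemma give
$$|M-p|\,|M+p|=|M'|\le2\,\mathrm{Im}M/\rho .$$
Since $\mathrm{Im}\,p\ge0$, we have $|M+p|\ge\mathrm{Im}\,M$. ∎

We now rescale $z=z_*+\sigma\tau$ about a real point $z_*$. For a fixed $\Lambda\ge2$, define
$$S_t^\pm=\{\pm\mathrm{Re}\,\tau\ge\Lambda t,\ \ t\le\pm\mathrm{Im}\,\tau\le3t\}.$$

**Lemma 3.** *Suppose that $\sigma^2Q\to Q_\infty$ locally uniformly in $\tau$. For $u_+$, convergence on $\mathrm{Re}\,\tau\ge0$ suffices. Assume one of the following.*

*(a) For every large fixed $t$, the strip $S_t^\pm$ is eventually admissible. The limit $Q_\infty$ is $1$, $-1$, or $\mathcal E+\tau^2/4$ with $\mathcal E$ constant; for $u_+$ it may also be $\mathcal E+\tau$ or the coefficient in (3.3).*

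*(b) A strip $\{\mathrm{Re}\,\tau\le-T,\ -3\theta\le\mathrm{Im}\,\tau\le-\theta\}$ with small fixed $\theta$ is eventually admissible for $u_-$, and $Q_\infty\sim Ce^{-\tau}$ there with $C>0$.*

*Then $u_\pm$, suitably normalized, converges to the solution of $\partial_\tau^2v+Q_\infty v=0$ that decays along the ray $\tau=\pm t(\Lambda+1+2i)$ in case (a), or along the midline of the strip in case (b). In particular, $\sigma M_\pm(z_*)\to i$ if $Q_\infty=1$, and $\sigma M_\pm(z_*)\to-1$ if $Q_\infty=-1$.*

*Proof.* Normalize the Cauchy data at $\tau=0$ to unit length, and take a subsequential limit $v\ne0$. Along the ray, Lemma 2 gives $\pm\partial_\tau v/v=i\sqrt{Q_\infty}$ up to an error $O(1/t)$ in case (a) and $O(1)$ in case (b). In every listed case the main term gives decay along the ray and dominates the error. So $v$ and $\partial_\tau v$ tend to zero. Two such solutions have zero Wronskian, which determines $v$ up to a factor. ∎

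The scaled frequency may vary along the sequence, so this convergence is locally uniform in that frequency. By Hurwitz's theorem, the quasinormal frequencies in bounded sets of the scaled frequency converge, with multiplicity, to the zeros of the limiting Wronskian.

To verify the sign of $\mathrm{Im}\,Q$, we use
$$\mathrm{Im}\,Q(x+i\theta)=e^{\epsilon\xi}\,\mathrm{Im}\,E+\int_0^\theta\mathrm{Re}\,Q'(x+is)\,ds . \tag{4.6}$$
Here and in the next two formulas, $f$ and $\xi$ are evaluated at $x$. For *thin strips*, with $a\to\infty$ and $\eta=|s|+|\arg A|+a^{-2}$ small, (2.4) and the bounds on $Y$ give
$$\mathrm{Re}\,Q'(x+is)=f\Big[|A|e^{\epsilon\xi}\big(1+O(\eta)\big)-ge^{-\xi}\big(1+O(\eta)\big)\Big]. \tag{4.7}$$
For *wide strips*, with $n\to\infty$, $\epsilon s\to0$, $\arg A\to0$, and $x\ge z_0+3$, they give
$$\mathrm{Re}\,Q'(x+is)=|A|e^{\epsilon\xi}\big(1+o(1)\big)+O\big(ge^{-\xi}+e^{b-x}\big). \tag{4.8}$$

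### 4.3 Frequencies far below the peak

For real $E<0$, put $\kappa=\sqrt{|E|/2}$. The function $Q_0$ is convex in $\xi$ and equals $-2\kappa^2$ at $z_0$. Hence there is a unique $x_+>z_0$ with $Q_0(x_+)=-\kappa^2$. It satisfies $Q_0'(x_+)>0$, and $Q_0\le-\kappa^2$ on $[z_0,x_+]$. With $\xi_+=\xi(x_+)$, Eq. (2.4) and $A>0$ give
$$Ae^{\epsilon\xi_+}=g-\epsilon\kappa^2+\epsilon g(1-e^{-\xi_+})\in[g/2,\,2g]. \tag{4.9}$$

**Lemma 4.** *If $-E/\max(1,\sqrt g)\to\infty$, then $\Gamma\to0$.*

*Proof.* Here $a^2>|E|\to\infty$. Take $\sigma=1/\kappa$.

Integrating $\partial_\xi(e^{-\epsilon\xi}\Phi)=(1+\epsilon)e^{-\epsilon\xi}(1-e^{-\xi})$ gives $e^{-\epsilon\xi}\Phi\ge(1-e^{-\xi})^2/2$ for $\xi\ge0$. Since $ge^{-\epsilon\xi_+}\Phi(\xi_+)\le|E|$, we obtain $g(1-e^{-\xi_+})\lesssim\kappa\sqrt g$. By (2.4) and (4.9), at both $x_+$ and $z_0$,
$$|\partial_\xi Q_0|\lesssim\kappa^2+\kappa\sqrt g=o(\kappa^3),$$
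while $|\partial_\xi^2Q_0|\lesssim g=o(\kappa^4)$ nearby. Thus $\sigma^2Q\to-1$ about $x_+$, and $\sigma^2Q\to-2$ about $z_0$.

The ratio $Ae^{\epsilon\xi}/(ge^{-\xi})$ is at least $1$ at $x_+$ and at most $1$ at $z_0$. Its logarithm has slope $1+\epsilon$ in $\xi$. For large $\Lambda$, Eqs. (4.6) and (4.7) therefore make $S_t^+$ admissible about $x_+$, and $S_t^-$ admissible about $z_0$.

Lemma 3 gives $M_+(x_+)/\kappa\to-1$ and $M_-(z_0)/\kappa\to-\sqrt2$. By (4.3), $\mathrm{Re}\,M_+(z_0)\le0$. Then (4.1) at $z_0$ yields $\Gamma\le4\,\mathrm{Im}M_-/|\mathrm{Re}\,M_-|\to0$. ∎

## 5 Correspondence for $l\gg D^{3/2}$

We prove Theorem 1(i). Here $g\to\infty$ and $a\to\infty$, while $D$ may be bounded or unbounded. Take
$$z_*=z_0,\qquad \sigma=(2gf_0)^{-1/4},\qquad \mathcal E=\sigma^2E=\frac{\omega^2-\Omega_c^2}{2\lambda\Omega_c}.$$
Let $\mathcal E$ be complex and bounded. Since $\Phi=(1+\epsilon)\xi^2/2+O(\xi^3)$ and $(1+\epsilon)f_0=1$,
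$$\sigma^2Q\to\mathcal E+\tau^2/4 .$$

On $S_t^\pm$ we have $A=g(1+O(\sigma^2))$, $\eta\lesssim t\sigma$, and $|\xi|\ge\Lambda t\sigma/3$. We also have $f\ge\delta/2$, because the left strip ends at $\ln\delta$. For large $\Lambda$, Eq. (4.7) gives $\pm\mathrm{Re}\,Q'\gtrsim gt\sigma e^{\epsilon\xi}$. Hence, by (4.6),
$$\mathrm{Im}\,Q\ge\sigma^{-2}e^{\epsilon\xi}\big(C^{-1}t^2-|\mathrm{Im}\,\mathcal E|\big)>0$$
for large $t$. By Lemma 3, $u_\pm$ converge to the parabolic cylinder functions $D_{i\mathcal E-1/2}(\pm e^{-i\pi/4}\tau)$.

Their Wronskian has simple zeros exactly at $\mathcal E=-i(j+\frac12)$, and their transmission probability for real $\mathcal E$ is $(1+e^{-2\pi\mathcal E})^{-1}$ [13]. Since $\lambda/\Omega_c\to0$, the first fact gives the stated frequencies. The second, with Lemmas 1 and 4 for $\mathcal E\to\pm\infty$, gives
$$\big\|\Gamma-(1+e^{-2\pi\mathcal E})^{-1}\big\|\to0 .$$
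The exponent in $\Gamma_{\rm eik}$ is $-2\pi(\mathcal E+o(1))(1+o(1))$ uniformly in $\Omega$. This proves part (i).

## 6 Breakdown and new correspondence for $l\ll D^{3/2}$

We prove Theorem 1(ii). Now $g\to0$, so $n\to\infty$ and $r_0\to1$. By Lemmas 1 and 4, it remains to study bounded $E$. Set
$$L=\ln(1/g),\qquad z_a=2\ln a,\qquad z_1=z_0+4L .$$
Then $z_1-z_a=5L+O(1)$. For $\mathrm{Re}\,z\ge z_1$, the quantities $Y$, $Y'$, and $ge^{-\xi}$ are $O(g^4)$.

### 6.1 The ingoing solution

**Lemma 5.** *For bounded real $E$,*
$$\mathrm{Im}\,M_-\ge\min(1,w)\,L^{-C}\exp\big(-CL\sqrt{\max(-E,0)}\big)\quad\text{on }[z_a,z_1].$$
*For complex $E=O(g^{2/3})$, one has $\mathrm{Im}\,M_-(z_1)\ge L^{-C}$.*

*Proof.* We first show that $M_-(z_a)$ converges to a point of $\mathbb H$, unless $w\to0$.

If $a\to\infty$, put $\tau=z-z_a$. Then $Q\to E_\infty+e^{-\tau}$, where $E_\infty=\lim E$ is real. On the strip of Lemma 3(b), Eqs. (4.6) and (4.7) give $\mathrm{Im}\,Q\ge C^{-1}\delta\theta e^T-|\mathrm{Im}\,E|>0$ for large $T$. Hence $u_-$ converges to $H^{(1)}_{2i\sqrt{E_\infty}}(2e^{-\tau/2})$, which carries positive flux.

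If $a$ is bounded, then $z_a$ is bounded, and the claim follows from (4.5). In the remaining case, $w\to0$ through real values. The Volterra equation for $u_-\sim e^{-iwz}$ then bounds $u_-$ and $u_-'$ at $z_a$, and the flux equals $w$.

On $[z_a,z_1]$, Eq. (2.3) gives
$$Q=E+a^2y-Y+O(gL). \tag{6.1}$$
Thus $Q-E$ is bounded, and $|Q-E|\le L^{-2}$ outside two intervals of length $O(\ln L)$, located at $z_a$ and $b$.

For constant $\beta>0$, the quantity $\beta|u|^2+|u'|^2/\beta$ grows at rate at most $|Q-\beta^2|/\beta$. Use $\beta=1$ on the two intervals and $\beta=\max(L^{-1},\sqrt{|E|})$ elsewhere. Each change of $\beta$ costs a factor $O(L)$. The transfer matrix is therefore bounded by $L^C\exp(CL\sqrt{\max(-E,0)})$ for real $E$, and by $L^C$ for $E=O(g^{2/3})$.

For real $E$ the flux is constant. For $E=O(g^{2/3})$, Eq. (4.4) shows that it changes by $O(g^{2/3}L^C)=o(1)$. Dividing the flux by $|u_-|^2$ proves both claims. ∎

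### 6.2 Quasinormal modes

Take $z_*=z_1$ and $\sigma=g^{-1/3}$, with $\mathcal E=\sigma^2E$ complex and bounded. Then $\sigma^2Q\to\mathcal E+\tau$ on $\mathrm{Re}\,\tau\ge0$. On $S_t^+$, Eqs. (4.6) and (4.8) give
$$\mathrm{Im}\,Q\ge\sigma^{-2}e^{\epsilon\xi}\big(t/2-|\mathrm{Im}\,\mathcal E|\big).$$
By Lemma 3, $u_+$ converges to $\mathrm{Ai}\big(e^{-i\pi/3}(\mathcal E+\tau)\big)$.

Lemma 5 gives $|\sigma M_-(z_1)|\ge g^{-1/3}L^{-C}\to\infty$. The ingoing solution thus imposes a Dirichlet condition at $\tau=0$ in the limit. The quasinormal frequencies converge to the simple zeros $\mathcal E=e^{-2\pi i/3}\alpha_j$. Since $\omega-\Omega_c=(\nu/2)^{1/3}(\mathcal E+o(1))$, this is the stated spectrum.

For bounded real $\mathcal E$, the Airy function does not vanish at $\tau=0$, so $\mathrm{Im}\,M_+(z_1)\lesssim g^{1/3}$. By (4.1) and Lemma 5,
$$\Gamma\lesssim g^{1/3}L^C\to0 . \tag{6.2}$$
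In contrast, $\Gamma_{\rm eik}$ is arbitrarily close to $1$ at large fixed $\mathcal E$. Hence $\|\Gamma-\Gamma_{\rm eik}\|\to1$.

The correction terms of [3] do not help. At $\Omega=\mathrm{Re}\,\omega_0$ their full exponent is $P=-\pi(\mathrm{Re}\,\omega_0-\mathrm{Re}\,\omega_1)/(8\,\mathrm{Im}\,\omega_0)$. The corrected formula therefore tends to
$$\Big[1+\exp\frac{\pi(\alpha_1-\alpha_0)}{8\sqrt3\,\alpha_0}\Big]^{-1}\approx0.458,$$
while the true value tends to $0$.

### 6.3 Grey-body factor below the peak

Let $E$ be bounded with $-E\gg g^{2/3}$. Equation (4.9) gives
$$e^{\epsilon\xi_+}\ge1+\frac{\kappa^2}{w^2r_0^2}\ge1+\frac{\epsilon\kappa^2}g .$$
Hence $\xi_+\ge\kappa^2/(2g)\gg L$. If $w\le1/4$, then eventually $\kappa\ge1/4$ and $\xi_+\gtrsim n\ln(1/w)$ as well.

Near $x_+$ we have $Q'=O(g)=o(\kappa^3)$. By (4.8) and (4.9), the strips $S_t^+$ with $\sigma=1/\kappa$ are admissible. Thus $M_+(x_+)/\kappa\to-1$. Applying (4.3) on $[z_1,x_+]$, and then Lemma 5, gives
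$$\Gamma\lesssim(1+w^{-1})L^C\kappa\,e^{C\kappa L-\kappa\xi_+/2}\lesssim L^C\,\big[\kappa e^{-\kappa^3/(16g)}\big]\,\big[(1+w^{-1})e^{-\kappa\xi_+/8}\big].$$
The first bracket is $O(g^{1/3})$ and the second is bounded. So (6.2) holds here too.

### 6.4 Grey-body factor above the peak

Let $E=k^2$ be bounded with $E\gg g^{2/3}$. With $z_*=z_1$ and $\sigma=1/k$, we have $\sigma^2Q\to1$ on $\mathrm{Re}\,\tau\ge0$. Equation (4.8) makes the strips admissible. Hence
$$d\big(M_+(z_1),ik\big)\to0 .$$

We compare with a solvable equation. Put $\chi=m/(2c)$, $a_*^2=\chi+\frac14$, $w_*^2=k^2+a_*^2$, and
$$Q_*=w_*^2-a_*^2f-Y_*,\qquad Y_*=\frac{fy}4,\quad-\frac{3fy}4,\quad\frac{fy}4-2q(1-q)$$
for the tensor, vector, and scalar types, respectively. Since $a_*^2=a^2(1+O(1/n))$, Eq. (6.1) gives $Q-Q_*=O(gL)$ on $[z_a,z_1]$.

The proof of Lemma 5 applies to $Q_*$ and gives the same limit at $z_a$. Therefore (4.2), with $N=-\bar M_-^*$, yields
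$$d(M_-,M_-^*)\big|_{z_1}\le o(1)+O(gL^C)\to0 .$$
Also, $\int_{z_1}^\infty|Q_*-k^2|\,dz/k\to0$, so $d(M_+^*(z_1),ik)\to0$. By (4.1), $\Gamma-\Gamma_*\to0$, where $\Gamma_*$ is the transmission probability of $Q_*$.

For $Y_*=Bfy$, Eckart's formula [14] states that
$$1-\Gamma_*=\frac{\cosh2\pi(w_*-k)+\cos\pi\sqrt{1-4B}}{\cosh2\pi(w_*+k)+\cos\pi\sqrt{1-4B}} .$$
The cosine equals $1$ for both $B=1/4$ and $B=-3/4$. Thus $\Gamma_*=S(w_*,k)$, where
$$S(w,k)=\frac{\sinh2\pi w\,\sinh2\pi k}{\cosh^2\pi(w+k)}=1-e^{-4\pi k}\Big(\frac{1+e^{-2\pi(w-k)}}{1+e^{-2\pi(w+k)}}\Big)^2 . \tag{6.3}$$

For the scalar type we use a Darboux transformation, as in Chandrasekhar's relation between the four-dimensional potentials [15]. A related operator appears in the near-zone solution of [8]. Let
$$\varphi=e^{\chi z}(1+e^z)^{-1/2}(1+e^{z-b}).$$
Using $f(1-q)=(1+2\chi)(1-q)-2\chi f$, we find
$$\frac{\varphi''}\varphi=\chi^2+a_*^2f-\frac34fy,\qquad -2(\ln\varphi)''=fy-2q(1-q).$$
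Hence $u\mapsto u'-(\varphi'/\varphi)u$ maps the vector comparison equation to the scalar one. It preserves the ingoing condition. At $+\infty$ it multiplies the incident and reflected waves by complex conjugate constants. Therefore $\Gamma_*=S(w_*,k)$ for the scalar type as well.

Finally, $\Gamma_{\rm new}=S(w,K/n)$. By Section 6.2,
$$K^2/n^2=\max\{E/r_0^2+O(g^{2/3}),\,0\}.$$
In the present range, $K/n-k\to0$, and either $w-w_*\to0$ or both $w$ and $w_*$ tend to infinity. So (6.3) gives $\Gamma-\Gamma_{\rm new}\to0$.

If $E\lesssim g^{2/3}$, including all negative $E$, both $\Gamma$ and $\Gamma_{\rm new}$ tend to $0$. If $E\to+\infty$, both tend to $1$. This completes part (ii).

## 7 Crossover at $l\sim D^{3/2}$

### 7.1 The limiting profile

We prove Theorem 1(iii). Here $n\to\infty$ and $a\to\infty$. With $\tau=z-z_0$ and $E$ bounded, $Q$ converges locally uniformly to the coefficient $Q_\infty$ of (3.3).

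Equation (4.8) gives $\mathrm{Im}\,Q\ge e^{\epsilon\xi}(gt/2-|\mathrm{Im}\,E|)$ on $S_t^+$. Equation (4.7) gives $\mathrm{Im}\,Q\ge C^{-1}\delta\theta e^T-|\mathrm{Im}\,E|$ on the strip of Lemma 3(b). Thus $u_\pm$ converge to solutions $v_\pm$ of (3.3). We define $G$ from them by (4.1).

For real $E$, Eq. (4.7) also shows that the strips
$$H_\pm=\{\pm\mathrm{Re}\,\tau\ge1,\ \ 0\le\pm\mathrm{Im}\,\tau\le\theta_1\}$$
are eventually admissible, with $\theta_1>0$ independent of $E$. In the limit, $\mathrm{Im}\,M_\pm\ge0$ on them.

If $v_\pm$ had zero flux, it would be a multiple of a real oscillating solution. Near one of its zeros, $\mathrm{Im}\,M_\pm$ would then take negative values in $H_\pm$, a contradiction. So both fluxes are positive, $G>0$, and $\Gamma\to G(E)$. By the open mapping theorem, the interiors of $H_\pm$ are admissible for (3.3) itself.

Now let $E=-2\kappa^2\to-\infty$ in (3.3). Apply Lemma 3 with $\sigma=1/\kappa$ at the four real points where $Q_\infty=\pm\kappa^2$. At these points $|\partial_\tau Q_\infty|\lesssim\kappa^2$, so the rescaled coefficient tends to $\pm1$. We obtain $M_\pm/\kappa\to i$ at the two outer points and $M_\pm/\kappa\to-1$ at the two inner points.

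Each pair of points is separated by a distance $\asymp\kappa^2$, over which $|Q_\infty|\lesssim\kappa^2$. Between the outer points, (4.2) with $N=i\kappa$ gives $G\ge e^{-C\kappa^3}$. Between the inner points, (4.3) and (4.1) give $G\le e^{-\kappa^3/C}$. Hence $-\ln G\asymp|E|^{3/2}$.

In particular, $G\to0$ as $E\to-\infty$. Lemma 1 gives $G\to1$ as $E\to+\infty$. Together with Lemmas 1 and 4 for $\Gamma$, this makes the convergence uniform and proves part (iii).

### 7.2 Proof of Theorem 2

Theorem 1(i) shows that (a) implies (b), and (b) clearly implies (c).

Suppose that (c) holds and (a) fails. Pass to a subsequence with $g\to g_\infty<\infty$, on which necessarily $n\to\infty$. Use the variable
$$X=\frac{2r_0^2\,\Omega_c(\Omega-\Omega_c)}{n^2},\qquad\text{so that}\qquad E=X+\frac{X^2}{4a^2f_0}.$$
It is affine in $\Omega$, so $P=P_1/P_2$ with polynomials in $X$ of bounded degree. Normalize their joint coefficient vector to unit length and pass to a limit $(\hat P_1,\hat P_2)\ne(0,0)$.

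Fix $X$ outside the countable set of poles of the functions $P$. If $\Gamma\to\hat\Gamma\in(0,1)$ there, then
$$\hat P_1=\hat P_2\ln(\hat\Gamma^{-1}-1). \tag{7.1}$$
If $\Gamma\to0$ there, then $P\to+\infty$, so $\hat P_2(X)=0$.

If $g_\infty=0$, Section 6 gives $\Gamma\to0$ for $-1/4<X<0$. Hence $\hat P_2\equiv0$. For $X>0$ the limit (6.3) lies in $(0,1)$, so (7.1) gives $\hat P_1\equiv0$. This is a contradiction.

If $g_\infty>0$, then $E\to X$. Equation (7.1) makes $\ln(G^{-1}-1)$ a rational function for large negative $X$. But this function is $\asymp|X|^{3/2}$, which is again a contradiction. ∎

## 8 Conclusions

We have shown that the accuracy of the correspondence for Schwarzschild–Tangherlini black holes is governed asymptotically by one number,
$$g=\frac{2\,[\,l+(D-3)/2\,]^2}{(D-3)^2(D-1)} .$$
The WKB correspondence becomes exact precisely when $g\to\infty$. When $g\to0$, the quasinormal modes nearest the peak lie within a distance of order $\nu^{1/3}$ of $\Omega_c$, and the grey-body factor is still close to zero throughout that window. It rises only on the larger scale $\Omega^2-\Omega_c^2\sim T_H^2$, as described by (3.2).

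A single barrier therefore does not guarantee the correspondence. The expectation of [5] that it remains valid in all higher dimensions for vector and tensor perturbations, and hence for massless scalar fields, is false at every fixed $l$.

Nor do the additional barriers of the scalar type affect the limit. The limiting profile in each regime is independent of the type, so
$$\|\Gamma_S-\Gamma_T\|+\|\Gamma_V-\Gamma_T\|\to0\qquad\text{as }D+l\to\infty .$$
In particular, (3.2) is asymptotically exact for the $l=2$ scalar modes, for which [5] found the breakdown.

Our results are asymptotic and supply no error bars at a specified dimension. They are consistent with the numerical findings for $D\le8$, where the second scalar peak may well be the main source of error. We have also not proved that the modes nearest $\Omega_c$ are the least damped in the whole complex plane. The impossibility statement of Theorem 2 does not depend on this.
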